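\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\sF{{\mathcal F}}
\def\sG{{\mathcal G}}
\def\sI{{\mathcal I}}
\def\sL{{\mathcal L}}
\def\sV{{\mathcal V}}
\def\T{{\mathsf T}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fu{{\mathfrak u}}
\def\fz{{\mathfrak z}}
\def\fZ{{\mathfrak Z}}
\def\tg{{\widetilde{\mathfrak g}}}
\def\IC{{\mathrm{IC}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\title[Hodge modules on opposite flag varieties]{Associated graded of Hodge modules on products of opposite flag varieties}
\author{Claude}
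\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cautis, Dodd and Kamnitzer computed the associated graded of the Hodge module $j_*\O_U$, where $U$ is the open orbit in a product of complementary Grassmannians. We compute this sheaf and its weight filtration on $G/P\times G/P^-$, for every semisimple group $G$ and every parabolic subgroup $P$. It is the special fibre of an explicit twisted ideal sheaf on the closure of a graph.

For all flag varieties of classical groups, and for all cominuscule ones, this twisted ideal is the sheaf of an explicit Weil divisor. We deduce the conjecture of Cautis--Dodd--Kamnitzer that in the cominuscule case the associated graded is the push-forward of a line bundle, and we show that their conjecture on its pure pieces holds only for Grassmannians. For a flag variety of type $E_6$ we prove that neither a line bundle nor a Weil divisor can describe the answer.
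\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Open orbits and their Hodge modules}
Let $G$ be a simply connected semisimple complex group, and let $P,P^-$ be opposite parabolic subgroups with common Levi subgroup $L$. The open $G$-orbit
$$j:U=G/L\hookrightarrow X_P:=G/P\times G/P^-$$
is the complement of a reduced divisor $D_P$. Saito's theory equips $j_*\O_U$ with a Hodge filtration, whose associated graded $\gr j_*\O_U$ is a coherent sheaf on $T^*X_P$. The weight filtration $W$ induces a filtration of this sheaf.

When $G/P$ is a Grassmannian, Cautis, Dodd and Kamnitzer determined both by means of a categorical $\mathfrak{sl}_2$ action \cite[Theorem 8.4, Corollary 9.5]{CDK}. They found that $\gr j_*\O_U$ is the push-forward of a line bundle from an open subset of $\fZ=T^*G/P\times_{\fg}T^*G/P^-$, and that $W$ filters it by the components of $\fZ$. They conjectured analogous statements for cominuscule $G/P$. In this paper we treat all $G$ and $P$, by a method which needs no categorical action.

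\subsection{The answer for all flag varieties}
Fix $T\subset B\subset P$ with $T\subset L$, and let $\fz\subset\ft$ be the centre of the Lie algebra of $L$. Consider the variety
\begin{equation}\label{eq:graph}
\Gamma_P:=\overline{\{(gP,gP^-,\mathrm{Ad}_g s,s): g\in G,\ s\in\fz\}}\subset X_P\times\fg\times\fz .
\end{equation}
Its fibre over $0\in\fz$ lies in $T^*X_P$. The components of the preimage of $D_P$ will be called \emph{boundary divisors}. The variety $\Gamma_B$ has one boundary divisor $E_\beta$ for each positive root $\beta$, and it contains the pull-back $\widehat\Gamma_P=X_B\times_{X_P}\Gamma_P$.

Our main result (Theorem \ref{thm:all}) is as follows. Restrict the ideal of $\bigcup_{\beta\in\Phi_L^+}E_\beta$ to an ideal on $\widehat\Gamma_P$, and twist it by $\O(D_B)$. The result descends to a maximal Cohen--Macaulay sheaf $\sF_*$ on $\Gamma_P$, and
$$\gr j_*\O_U\cong \sF_*|_{s=0}.$$
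Using all positive roots gives a subsheaf $\sF_!\subset\sF_*$, which computes $\gr j_!\O_U$. The weight filtration is the Jantzen filtration of this inclusion.

\subsection{A formula by divisors}
Suppose that $G$ is classical and $P$ is arbitrary, or that $G/P$ is cominuscule. In Theorem \ref{thm:div} we show that $\Gamma_P$ is smooth in codimension one and that
\begin{equation}\label{eq:half}
\sF_*=\O_{\Gamma_P}\Bigl(\tfrac12\bigl(K+\textstyle\sum_E w_E\,E\bigr)\Bigr).
\end{equation}
Here $K$ is the Jacobian divisor of the birational map $\Gamma_P\to X_P\times\fz$, and $E$ runs over the boundary divisors. A general point of $E$ gives an element of $\fg$, and $w_E$ is the number of positive roots of a minimal Levi subalgebra containing it.

In the cominuscule case this yields an explicit line bundle whose push-forward is $\gr j_*\O_U$ (Theorem \ref{thm:comin}). This proves \cite[Conjecture 10.7]{CDK} in all types. We also show that \cite[Conjecture 10.6]{CDK}, which predicts that each pure piece comes from a line bundle on the normalization of a component of $\fZ$, is true only for Grassmannians. The two conjectures of \cite{CDK} about derived equivalences are not considered here.

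One would like \eqref{eq:half}, or a description by a line bundle, to hold for every $G/P$. Both hopes are false: Theorem \ref{thm:E6} gives a counterexample in type $E_6$. We do not classify the exceptional flag varieties for which they hold.

\subsection{Related work}
Perlman--Raicu \cite{PR} computed the Hodge and weight filtrations for the generic determinant. L\H{o}rincz--Yang \cite{LY} computed them, one isotypic component at a time, for semi-invariants on multiplicity-free spaces. These include the local models of the cominuscule case. Perlman \cite{Pe} determined the weight filtration on local cohomology along Schubert varieties in Hermitian symmetric spaces. Thus the list of pure subquotients in Theorem \ref{thm:comin}(ii) can be obtained from these papers. Reducible characteristic cycles in the cominuscule varieties of types $B$ and $C$ go back to Boe--Fu \cite{BF}. For general $P$ the variety $X_P$ is not spherical.

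At the other extreme, $\Gamma_B$ is one of the braid group kernels of Bezrukavnikov--Riche \cite{BR}, who announced the connection with Hodge modules. Associated graded sheaves of standard and costandard objects for the full flag variety are computed by Bezrukavnikov--Losev--Ma \cite[Section 3]{BLM}. We claim no novelty for $P=B$, but prove that case in the form we need.

The graph closure attached to a divisor is classical \cite{SKKO,Gi}. Our deformation of $\gr j_*\O_U$ is modelled on the associated graded of the $V$-filtration. For the latter, see Chen--Musta\c{t}\u{a} \cite{CM} for logarithmic resolutions, and Davis--Yang \cite{DY} for flatness and duality in several variables. Proposition \ref{prop:MCM} is a version of their results.

\section{Deforming the associated graded}\label{sec:def}

\subsection{Notation}
In this section and the next, $X$ is a smooth connected quasi-projective complex variety of dimension $n$. We fix effective divisors $D_1,\dots,D_r$, not necessarily reduced or distinct, with sum $D$ and complement $j:U\to X$. The Hodge filtration of $\O_U$ starts in degree $0$, and we shift all weights so that $\O_U$ has weight $0$. For a mixed Hodge module $M$ we write $\gr M$ for the sheaf on $T^*X$ given by the Hodge filtration.

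Let $\fa=\C^r$, with coordinates $s_1,\dots,s_r$. Given local equations $f_i$ of $D_i$, put $\theta=\sum s_i\,d\log f_i$. Glue the local copies of $T^*X\times\fa$ so that $\xi-\theta$ is independent of the equations, where $\xi$ is the covector. We obtain a vector bundle $\T\to X$ with a map to $\fa$, whose fibres are twisted cotangent bundles. Over $U$ the equation $\xi=\theta$ defines a copy of $U\times\fa$. Let $\Gamma\subset\T$ be its closure. We identify $\C^\times$-equivariant sheaves on $\T$ with graded sheaves on $X$, so that $\O_\Gamma\subset j_*\O_U[s]$.

Choose a projective log resolution $\mu:Y\to X$ which is an isomorphism over $U$, with reduced boundary $\Delta=\sum\Delta_e$. The residue of $\theta$ along $\Delta_e$ is a non-zero linear form $\ell_e$ on $\fa$. Put $\T_Y=Y\times_X\T$, with projection $q:\T_Y\to\T$. On $\T_Y$ the form $\sigma=\mu^*(\xi-\theta)$ is a section of $\Omega^1_Y(\log\Delta)$.

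\subsection{Results from Hodge theory}
We use the following three facts.
\begin{enumerate}[(H1)]
\item The functor $\gr$ is exact, and if $M\neq0$ then $\gr M$ is Cohen--Macaulay of dimension $n$. See \cite[Lemme 5.1.13]{Sa1}; the mixed case follows by taking extensions.
\item Let $\sV$ be an admissible variation of mixed Hodge structure on $U$, with unipotent local monodromy and canonical extension $\overline\sV$ to $Y$. The filtered complex
$$R\mu_*\bigl(\Omega_Y^\bullet(\log\Delta)\otimes\overline\sV\otimes\mu^*\D_X\bigr)[n]$$
is strict and computes the filtered right $\D$-module of $j_*\sV$. Its twist by $\O(-\Delta)$ computes $j_!\sV$. See \cite[2.14, 3.10, 3.11]{Sa2}. For $\sV=\O_U$, twisting by only some components of $\Delta$ gives the $!$-extension along those and the $*$-extension along the others. Indeed, on $Y$ this is locally an external product of one-variable cases.
\item Suppose that $D$ has an equation $f$, and let $\sV_m=\O_U[t]f^t/(t^{m+1})$, with Hodge filtration given by the degree in $t$. Then $W_mj_*\O_U$ is the inverse image of $\mathrm{im}(j_!\sV_m\to j_*\sV_m)$ under $t^m:j_*\O_U(m)\to j_*\sV_m$. This is the equality of the weight and Jantzen filtrations; see \cite[Section 5.1]{BB} and \cite[(2.11.10)]{Sa2}.
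\end{enumerate}

\subsection{The sheaves $\sF_*$ and $\sF_!$}
For $I\subset\{1,\dots,r\}$, factor $j$ as $U\xrightarrow{j''}U_I\xrightarrow{j'}X$, where $U_I$ is the complement of $\bigcup_{i\in I}D_i$. Both maps are affine, so $M_I=j'_*j''_!\O_U$ is a mixed Hodge module. Let $\Delta^I$ be the sum of those $\Delta_e$ which meet $\mu^{-1}(U_I)$, and define
$$\sF_I:=Rq_*\bigl(\Omega_Y^\bullet(\log\Delta)(-\Delta^I),\ \sigma\wedge\bigr)[n]\otimes\omega_X^{-1}.$$
We write $\sF_!$ when $I=\emptyset$ and $\sF_*$ when $I=\{1,\dots,r\}$. We regard $\omega:=\omega_\Gamma\otimes\omega_X^{-1}$ as a fractional ideal on $\Gamma$, trivializing it over $U$ by $ds=ds_1\wedge\dots\wedge ds_r$.

\begin{Proposition}\label{prop:MCM}
\begin{enumerate}[(i)]
\item Each $\sF_I$ is a maximal Cohen--Macaulay sheaf on $\Gamma$, flat over $\fa$, and $\sF_I|_{s=0}\cong\gr M_I$. We have $\sF_!\subset\sF_I\subset\sF_*\subset j_*\O_U[s]$, with equalities over $U$.
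\item As fractional ideals, $\sF_!=\mathcal{H}om_\Gamma(\sF_*,\omega)$.
\item The sheaves $\sF_*$ and $\sF_!$ do not depend on $Y$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By base change and (H2), the derived restriction of $\sF_I$ to $s=0$ is $\gr M_I$. This is a sheaf, so the graded Nakayama lemma shows that $\sF_I$ is a sheaf on which $s_1,\dots,s_r$ is a regular sequence. By (H1) it is Cohen--Macaulay of dimension $n+r$ and flat over $\fa$ along $s=0$. The same holds everywhere because $\C^\times$ contracts $\T$ to $X$.

Over $U$, the section $\sigma$ is regular with zero scheme $U\times\fa$, so $\sF_I|_U=\O_U[s]$. The residue of $\sigma$ along $\Delta_e$ is $-\ell_e$. Hence a section of $\sF_I$ supported over $D$ is killed by a power of $\prod\ell_e$, and vanishes by flatness. This proves (i).

The canonical bundle of $\T$ is trivial, and the wedge product is a perfect pairing
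$$\Omega_Y^i(\log\Delta)\otimes\Omega_Y^{n-i}(\log\Delta)(-\Delta)\to\omega_Y.$$
Grothendieck duality for $q$ therefore gives
$$\sF_!\cong\mathcal{E}xt^n_\T(\sF_*\otimes\omega_X,\omega_\T)=\mathcal{H}om_\Gamma(\sF_*,\omega).$$
Over $U$ this is the self-duality of the Koszul complex of $\xi-\theta$, so it is the identity of $\O_U[s]$ up to sign. This proves (ii).

If one resolution dominates another, pull-back of logarithmic forms gives a map between the two versions of $\sF_*$. It is an isomorphism at $s=0$, hence an isomorphism. Now (iii) follows from (ii).
\end{proof}

\begin{Remark}\label{rem:functorial}
Two compatibilities follow from the construction. First, replace the $D_i$ by non-negative integer combinations of them with the same union. Then $\sF_*$ and $\sF_!$ are pulled back along the corresponding linear map to $\fa$. For example, their restrictions to the line $s_1=\dots=s_r$ are the sheaves of the single divisor $D$.

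Second, if $\pi:X_1\to X$ is smooth, then $\O_\Gamma$, $\sF_*$ and $\sF_!$ for the divisors $\pi^*D_i$ are obtained by applying $\pi^*$. To see this use the resolution $Y\times_XX_1$, on which the additional components of $\sigma$ cut out the subbundle $\pi^*\T$.
\end{Remark}

\subsection{The weight filtration}
When $r=1$ we write $t$ for the coordinate on $\fa$.

\begin{Proposition}\label{prop:weight}
If $r=1$, then $\gr W_mj_*\O_U$ is the image of $\{u\in\sF_*:t^mu\in\sF_!\}$ in $\sF_*/t\sF_*$.
\end{Proposition}

\begin{proof}
The statement is local, so assume that $D$ has an equation $f$. The canonical extension of $\sV_m$ is $\O_Y[t]/(t^{m+1})$, and the symbol of its connection is $t\,d\log f$. By (H2) and flatness, $\gr$ takes $j_!\sV_m\to j_*\sV_m$ to $\sF_!/t^{m+1}\sF_!\to\sF_*/t^{m+1}\sF_*$. By (H1) and (H3), the class of $u$ lies in $\gr W_m$ exactly when $t^mu\in\sF_!+t^{m+1}\sF_*$.
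\end{proof}

\subsection{Forgetting components}
Fix $I$, and use primes for the objects attached to the smaller family $(D_i)_{i\in I}$. Thus $\fa'\subset\fa$ is a coordinate subspace. Let $\sG\subset\sF_*$ consist of the sections whose restriction to $U_I$ lies in $\sF_!$.

\begin{Proposition}\label{prop:forget}
Restriction of polynomials from $\fa$ to $\fa'$ maps $\sF_!$ onto $\sF'_!$, and $\sG$ onto $\sF'_*$.
\end{Proposition}

\begin{proof}
Choose $Y$ dominating $Y'$. Pull-back of logarithmic forms gives a map $\phi:\sF'_*\to\sF_*|_{\fa'}$ which is the identity over $U$. At $s=0$ it is $\gr$ of the inclusion $j'_*\O_{U_I}\subset j_*\O_U$. By (H1) and the argument of Proposition \ref{prop:MCM}(i), $\phi$ is injective, and its cokernel is flat over $\fa'$ and is zero or Cohen--Macaulay of dimension $n+|I|$. Dualizing gives a surjection $\sF_!|_{\fa'}\to\sF'_!$ which is the identity over $U$. This is the first claim.

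Over $U_I$, translation by $\theta$ identifies $\T|_{\fa'}$ with $T^*U_I\times\fa'$ and makes $\sigma$ independent of $s$. There the maps $\sF_!|_{\fa'}\to\sF_*|_{\fa'}$ and $\phi$ are constant families. They have the same image, because the image of $j''_!\O_U\to j''_*\O_U$ is $\O_{U_I}$. So the image of $\sG$ in $\mathrm{coker}\,\phi$ is supported over $X\setminus U_I$. The forms $\ell_e$ of the divisors lying over this set are non-zero on $\fa'$, so this image vanishes by flatness. Thus $\sG$ maps into $\sF'_*$.

Finally $\sF_I\subset\sG$. The resulting map $\sF_I|_{\fa'}\to\sF'_*$ restricts at $s=0$ to $\gr$ of the surjection $M_I\to j'_*\O_{U_I}$. It is therefore surjective by the graded Nakayama lemma.
\end{proof}

\subsection{The divisor formula}
The boundary divisors of $\Gamma$ are the components of the preimage of $D$. For such a divisor $E$, let $w_E$ be the length of $\sF_*/\sF_!$ at its generic point, and put $\Psi=\sum w_EE$.

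If $\Gamma$ is smooth in codimension one, let $K$ be the Jacobian divisor of $\Gamma\to X\times\fa$. For a Weil divisor $C$, we write $\O_\Gamma(C)$ for the push-forward of the corresponding line bundle from the smooth locus.

\begin{Theorem}\label{thm:half}
If $\Gamma$ is smooth in codimension one, then $K+\Psi$ is divisible by $2$ and
$$\sF_*=\O_\Gamma\bigl(\tfrac12(K+\Psi)\bigr),\qquad \sF_!=\O_\Gamma\bigl(\tfrac12(K-\Psi)\bigr).$$
Suppose that $r=1$ and that the fibre $\Gamma_0$ over $0$ is generically reduced. Then $\gr W_mj_*\O_U$, for $m\geq0$, is the largest subsheaf of $\gr j_*\O_U$ supported on the union of the zero section and the divisors $E$ with $w_E\le m$.
\end{Theorem}

\begin{proof}
A maximal Cohen--Macaulay fractional ideal is determined in codimension one. So $\sF_*=\O_\Gamma(C_*)$ and $\sF_!=\O_\Gamma(C_!)$ for divisors supported on the boundary. Proposition \ref{prop:MCM}(ii) gives $C_*+C_!=K$, while $C_*-C_!=\Psi$ by definition.

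In the second situation, $t$ is a uniformizer along each $E$. By Proposition \ref{prop:weight}, at the generic point of $E$ the subsheaf $\gr W_m$ is everything if $w_E\le m$ and is zero otherwise. By (H1), neither this subsheaf nor its quotient has sections with support of dimension less than $n$. The claim follows.
\end{proof}

\section{Torus fixed points}

We will compute $w_E$ on the fixed locus of a torus. The use of fixed points to compute characteristic cycles appears in \cite{EM}, and the calculation below follows the pattern of \cite{GP}. Let $\Sigma\subset\T$ be the image of the set of zeros of $\sigma$ lying over $\Delta$. It contains all the boundary divisors.

\begin{Lemma}\label{lem:isotropic}
The set $\Sigma$ lies over the hyperplanes $\ell_e=0$, and every subvariety of a fibre of $\Sigma\to\fa$ is isotropic. In particular $\dim\Sigma\le n+r-1$, and each boundary divisor $E$ dominates a hyperplane $H_E\subset\fa$.
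\end{Lemma}

\begin{proof}
Fix $s$, and consider the zeros of $\sigma$ over one stratum of $\Delta$. If there are any, the residues of $\theta$ vanish there, so $\theta$ is a regular closed form near the stratum. On these zeros, the pull-back of the Liouville form equals the pull-back of $\theta$. Hence the symplectic form pulls back to zero.
\end{proof}

Let a torus $S$ act on $X$, preserving each $D_i$. Let $X'$ be a component of $X^S$ which meets $U$. In this section primes denote the objects attached to the divisors $D_i|_{X'}$. Then $\T'$ is a component of $\T^S$, and $\Gamma'\subset\Gamma$.

\begin{Proposition}\label{prop:fixed}
Let $p\in\T'$ lie on exactly one boundary divisor $E$ of $\Gamma$, and suppose that $E\to H_E$ is smooth at $p$. Let $E'$ be the component of $E^S$ through $p$. Then $w_E$ is the coefficient of $E'$ in $\Psi'$.
\end{Proposition}

\begin{proof}
Choose $Y$ equivariantly. Up to a line bundle, $\sF_*/\sF_!$ is the push-forward of the Koszul complex of $\sigma$ restricted to $\Delta$. Riemann--Roch with supports \cite[Sections 14.1 and 18.3]{Fu} gives
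\begin{equation}\label{eq:cycle}
\Psi=\sum_e q_*\bigl(c_n(\sigma)\cap[\Delta_e\times_X\T]\bigr)\in A_{n+r-1}(\Sigma),
\end{equation}
where $c_n(\sigma)$ is the localized top Chern class. By Lemma \ref{lem:isotropic} this is an equality of cycles, so it also holds equivariantly. We apply the localization theorem \cite{EG} to both sides and compare the coefficients of $[E']$. These coefficients make sense because $\dim(\Sigma\cap\T')\le n'+r-1$, again by Lemma \ref{lem:isotropic}.

Let $N$ be the normal bundle of $X'$ and $\epsilon$ the product of its weights. The tangent space at $p$ to the fibre of $E\to H_E$ is an $S$-stable Lagrangian. Its fixed part has dimension $n'$, and its moving part is Lagrangian in $N\oplus N^*$. So $\dim E'=n'+r-1$, and the left side of \eqref{eq:cycle} contributes $\pm w_E/\epsilon$.

On the right side there is one term for each component $C$ of some $\Delta_e^S$ lying over $X'$. Suppose that $C$ is contained in exactly $m$ components of $\Delta$. In equivariant local coordinates we see that the fixed part of $\Omega_Y^1(\log\Delta)|_C$ has rank $\dim C+m$. The term of $C$ is the localized top Chern class of this fixed part on $C\times_{X'}\T'$, multiplied by a ratio of Euler classes. It involves only cycles of dimension at most $n'+r-m$. So only the components with $m=1$ contribute.

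Suppose that $m=1$. A semi-invariant local equation of $D$ is invariant, since it is non-zero on $X'$. Hence $S$ acts trivially on the normal line of $\Delta_e$ along $C$. It follows that these $C$ are exactly the boundary divisors of the component $Y'$ of $Y^S$ containing $X'\cap U$, which is a log resolution of $X'$. For each of them, the fixed part of $\sigma$ is $\sigma'$, and the ratio of Euler classes is
$$\frac{e(N^*_{C/\Delta_e})}{e(N_{C/\Delta_e})\,e(N^*)},$$
with leading term $1/\epsilon$. By \eqref{eq:cycle} for $X'$, the right side contributes the coefficient of $E'$ in $\Psi'$, divided by $\epsilon$. Both multiplicities are non-negative, so they are equal.
\end{proof}

\section{Arbitrary flag varieties}

We return to the notation of the introduction. Let $\pi:X_B\to X_P$ be the projection, and let $\Phi_L^+\subset\Phi^+$ be the positive roots of $L$ and $G$. Define ideals $\sI_!\subset\sI_*\subset\O_{\widehat\Gamma_P}$ as the ideals of the scheme-theoretic intersections of $\widehat\Gamma_P$ with the reduced divisors
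$$\bigcup_{\beta\in\Phi^+}E_\beta\qquad\text{and}\qquad\bigcup_{\beta\in\Phi_L^+}E_\beta$$
of $\Gamma_B$, respectively. The divisors $E_\beta$ are described in section \ref{sec:borel}.

\begin{Theorem}\label{thm:all}
For every $G$ and $P$ there are maximal Cohen--Macaulay sheaves $\sF_!\subset\sF_*$ on $\Gamma_P$, flat over $\fz$, determined by
$$\pi^*\sF_*=\sI_*\otimes\O(D_B),\qquad \pi^*\sF_!=\sI_!\otimes\O(D_B).$$
Their fibres over $0\in\fz$ are $\gr j_*\O_U$ and $\gr j_!\O_U$. Restrict them to the line spanned by the sum of the fundamental weights in $\fz$, with coordinate $t$. Then $\gr W_mj_*\O_U$ is the image of $\{u\in\sF_*:t^mu\in\sF_!\}$.
\end{Theorem}

\subsection{Geometric setup}
The components $D_i$ of $D_P$ are indexed by the simple roots outside $L$. The equation of $D_i$ is $f_i=\langle gv_i,g'v_i^*\rangle$, where $v_i$ is a highest weight vector of fundamental weight $\varpi_i$ and $v_i^*$ is the dual lowest weight vector. The $\varpi_i$ and the Killing form identify $\fa$ with $\fz$.

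Let $\fu$ be the nilradical of $\mathrm{Lie}\,P$, and put $\tg_P=G\times^P(\fz+\fu)$. After a change of sign on the second factor we have $\T=\tg_P\times_\fz\tg_{P^-}$, and the moment map is the difference of the two maps to $\fg$. The sections $f_i$ are invariant and $U$ is homogeneous, so over $U$ the equation $\xi=\theta$ says that the moment map vanishes. Thus $\Gamma$ is the variety $\Gamma_P$ of \eqref{eq:graph}.

Let $H\subset\fz$ be the kernel of a root not in $\Phi_L$, and let $G_H$ be its centralizer. Exactly one simple factor of $G_H$ is not contained in $L$, and $P$ meets it in a maximal parabolic subgroup $P_H$. We call this factor, together with $P_H$, the \emph{rank one pair} of $H$.

\begin{Lemma}\label{lem:levi}
Every boundary divisor of $\Gamma_P$ lies over a root hyperplane $H$. Over the complement of the other root hyperplanes, $\Gamma_P$ is isomorphic to $G\times^{G_H}(H\times\Gamma_{P_H})$.
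\end{Lemma}

\begin{proof}
For $s$ in this complement, $\mathrm{ad}\,s$ is invertible on $\fu/(\fu\cap\fg_H)$. So conjugation gives an isomorphism
$$\exp(\fu)\times^{\exp(\fu\cap\fg_H)}(s+\fu\cap\fg_H)\to s+\fu .$$
Hence $\tg_P$ and $\tg_{P^-}$ are induced there from the corresponding varieties for $G_H$. The two resulting maps to $G/G_H$ agree on the part of $\Gamma_P$ over $U$, and therefore on its closure. This proves the second statement. The same argument with $L$ in place of $G_H$ shows that there is no boundary away from the root hyperplanes.
\end{proof}

\subsection{The full flag variety}\label{sec:borel}
For $SL_2$ the divisor is the diagonal in $\P^1\times\P^1$. If $x$ is a local equation for it, then $\Gamma$ is locally the product of a line with the smooth surface $x\xi=t$. The boundary divisor is $x=0$, and $\sF_*=x^{-1}\O_\Gamma$, $\sF_!=\O_\Gamma$.

By Lemma \ref{lem:levi}, $\Gamma_B$ is therefore smooth in codimension one, with exactly one boundary divisor $E_\beta$ over each root hyperplane. A general point of $E_\beta$ lies over the $G$-orbit of $(B,s_\beta B^-)$. The variety $\Gamma_B$ is the closure of the graph of the longest element of the Weyl group, acting on the regular locus of $\tg_B$. It is Cohen--Macaulay by a theorem of Bezrukavnikov--Riche \cite[Section 2]{BR}, and hence normal.

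\begin{Proposition}\label{prop:borel}
On $\Gamma_B$ we have $\sF_*=\O(D_B)$ and $\sF_!=\O(D_B-\sum E_\beta)$. Over the regular elements of $\fg$, the map $\Gamma_B\to\ft$ is smooth and $\sF_!=\bigl(\prod_{\beta>0}\beta\bigr)\sF_*$.
\end{Proposition}

\begin{proof}
Apply Proposition \ref{prop:fixed} to the torus $(\ker\beta)^\circ$ and $X'=\P^1\times\P^1$. It gives $w_{E_\beta}=1$.

Let $\nu$ be an invariant volume form on $G/T$. Its divisor on $X_B$ is $-2D_B$, because this is a canonical divisor and the $D_i$ are independent in the Picard group. For $SL_2$ we have
$$\nu\wedge dt=x^{-2}dx\wedge dy\wedge dt=x^{-1}dx\wedge dy\wedge d\xi.$$
By Lemma \ref{lem:levi}, $\nu\wedge ds$ thus has a simple pole along every $E_\beta$. So $K=2D_B-\sum E_\beta$, and Theorem \ref{thm:half} gives the first statement.

Over the regular elements, $\Gamma_B\to\tg_B$ is an isomorphism, so $\Gamma_B\to\ft$ is smooth. The boundary consists there of the elements which are not semisimple, and this is the reduced divisor $\prod\beta=0$.
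\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Let $\sF_*$ and $\sF_!$ be the sheaves of section \ref{sec:def} for $X_P$. By Propositions \ref{prop:MCM} and \ref{prop:weight} and Remark \ref{rem:functorial}, it remains to identify their pull-backs. These determine the sheaves, since $\pi_*\O_{X_B}=\O_{X_P}$.

Apply Proposition \ref{prop:forget} on $X_B$, with $I$ the set of simple roots outside $L$. Then $U_I=\pi^{-1}(U)$ and $\fa'=\fz$. By Remark \ref{rem:functorial}, the primed objects are $\widehat\Gamma_P$, $\pi^*\sF_*$ and $\pi^*\sF_!$.

The point $(P,s_\beta P^-)$ lies in $U$ if and only if $s_\beta$ belongs to the Weyl group of $L$. So $E_\beta$ meets the preimage of $U_I$ exactly when $\beta\in\Phi_L^+$. By Proposition \ref{prop:borel},
$$\sG=\O_{\Gamma_B}\Bigl(D_B-\sum_{\beta\in\Phi_L^+}E_\beta\Bigr).$$
Since $\Gamma_B$ is normal, this is the ideal of $\bigcup_{\beta\in\Phi_L^+}E_\beta$ twisted by $\O(D_B)$. Restriction of polynomials to $\fz$ induces the quotient map $\O_{\Gamma_B}\to\O_{\widehat\Gamma_P}$. Hence the image of $\sG$ is $\sI_*\otimes\O(D_B)$. In the same way, the image of $\O(D_B-\sum_{\beta>0}E_\beta)$ is $\sI_!\otimes\O(D_B)$. \qed

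\section{Classical and cominuscule flag varieties}

\begin{Theorem}\label{thm:div}
Suppose that every rank one pair of $(G,P)$ is of classical type or is cominuscule. This holds in particular if $G$ is classical, or if $G/P$ is cominuscule. Then $\Gamma_P\to\fz$ is smooth at the generic point of each boundary divisor $E$, and
$$\gr j_*\O_U\cong\O_{\Gamma_P}\Bigl(\tfrac12\bigl(K+\textstyle\sum_Ew_EE\bigr)\Bigr)\Big|_{s=0}.$$
The integer $w_E$ is the number of positive roots of a minimal Levi subalgebra containing the image in $\fg$ of a general point of $E$. If $P$ is maximal, the weight filtration is the filtration by supports of Theorem \ref{thm:half}.
\end{Theorem}

\subsection{Cominuscule geometry}\label{sec:jordan}
Let $G/P$ be cominuscule. Its root multiplicity $a$ is given by the following table, in which projective spaces count as Grassmannians.
$$\begin{array}{c|cccccc}
G/P&\text{Grassmannian}&LG(m,2m)&OG(m,2m)&\text{quadric }Q^m&E_6/P_1&E_7/P_7\\ \hline
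a&2&1&4&m-2&6&8
\end{array}$$
Let $z\in\fz$ act by $1$ on $\fu$, and let $\gamma_1,\dots,\gamma_k$ be a maximal set of orthogonal long roots of $\fu$. For $0\le i\le k$ put
$$e_i=e_{\gamma_1}+\dots+e_{\gamma_i},\qquad h_i=\gamma_1^\vee+\dots+\gamma_i^\vee,\qquad o_i=(P,s_{\gamma_1}\cdots s_{\gamma_i}P^-).$$
We recall some standard facts from \cite{RRS,Lo}.
\begin{itemize}
\item The $G$-orbits in $X_P$ are $Z_i=Go_i$, and $\overline{Z}_i=Z_i\cup\dots\cup Z_k$.
\item The conormal space to $Z_i$ at $o_i$ is the $2$-eigenspace $J_i$ of $h_i$. It is a simple Jordan algebra of rank $i$ with unit $e_i$, of dimension $n_i=i+a\binom i2$. The common centralizer of $z$ and $h_i$ fixes $o_i$, and acts transitively on the elements of $J_i$ of any given rank.
\item Exponentiating the $(-2)$-eigenspace in the first factor gives a transversal slice to $Z_i$, which we identify with $J_i$ by the trace form. Its elements of corank $m$ lie in $Z_m$. So $D_P$ meets the slice in the zero locus of the Jordan determinant.
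\end{itemize}
We also use the Bala--Carter classification \cite[Chapter 8]{CMc}. The element $e_i$ is regular in a Levi subalgebra whose root system is $w_i$ copies of $A_1$, where
\begin{equation}\label{eq:wi}
w_i=i\quad\text{for $a$ even},\qquad w_i=\lceil i/2\rceil\quad\text{for $a$ odd}.
\end{equation}
In the simply-laced cases the label of $e_i$ is $iA_1$. In type $C$ its Jordan type is $(2^i,1,\dots,1)$, and in type $B$ the Jordan types of $e_1,e_2$ are $(2,2,1,\dots,1)$ and $(3,1,\dots,1)$.

\subsection{General conormal vectors}

\begin{Lemma}\label{lem:conormal}
Let $G$ be simple and $P$ maximal, with $G$ classical or $G/P$ cominuscule. The conormal bundle of any $G$-orbit in $X_P$ contains a dense $G$-orbit. A point $(x,\xi)$ of this dense orbit is fixed by a torus $S\subset G$ such that $\xi$ is a regular nilpotent element of $\mathrm{Lie}\,Z_G(S)$.
\end{Lemma}

\begin{proof}
In the cominuscule case take $(o_i,e_i)$. The element $z-h_i/2$ centralizes the $\mathfrak{sl}_2$-triple through $e_i$ and $h_i$. Let $S$ be a maximal torus of the centralizer of the triple whose Lie algebra contains it. Then $S$ centralizes $z$ and $h_i$, so it fixes $(o_i,e_i)$, and $Z_G(S)$ is the Bala--Carter Levi subgroup of $e_i$.

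In the remaining cases, $x$ is a pair $(F,F')$ of isotropic subspaces of equal dimension in an orthogonal or symplectic space $V$. A hyperbolic basis adapted to both gives
$$V=(A\oplus V_0\oplus A^*)\perp(N\oplus N^*)\perp(N'\oplus N'^*)\perp(C\oplus C^*),$$
with $F=A\oplus N\oplus C$, $F'=A\oplus N'\oplus C^*$ and $\dim N=\dim N'$. Identify $\fg$ with $\Lambda^2V$ or $\mathrm{Sym}^2V$. The conormal space is the intersection of the two nilradicals, namely
$$A\cdot(A\oplus V_0)\ \oplus\ A\cdot(N\oplus N')\ \oplus\ N\cdot N'.$$
For general $\xi$ the last component is a non-degenerate tensor $\xi_2=\sum v_m\cdot v'_m$. The group generated by $\exp(A\cdot(N^*\oplus N'^*))$ fixes $x$, and by completing the square it removes the middle component. So we may assume that $\xi=\xi_1+\xi_2$.

Here $\xi_1$ lies in the nilradical of the stabilizer $P_1$ of $A$ in the connected classical group $G_1$ of $A\oplus V_0\oplus A^*$. By Richardson's theorem \cite[Section 7.1]{CMc}, $P_1$ has a dense orbit on this nilradical, and $Z_{G_1}(\xi_1)^\circ\subset P_1$ for $\xi_1$ in that orbit. The non-degenerate tensors $\xi_2$ form one orbit of $GL(N)\times GL(N')$. This proves the first claim.

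Let $S$ be the product of three tori: a maximal torus $S_1$ of $Z_{G_1}(\xi_1)$, the torus scaling each pair $v_m,v'_m$ inversely, and a maximal torus of $GL(C)$. It fixes $(x,\xi)$. Up to isogeny, its centralizer is
$$Z_{G_1}(S_1)\times GL_2^{\dim N}\times GL_1^{\dim C}.$$
The element $\xi_2$ is regular in the middle factor, and $\xi_1$ is distinguished in the first. A distinguished nilpotent in $\mathfrak{gl}$ is regular. In $\mathfrak{so}$ it has distinct odd Jordan blocks, and in $\mathfrak{sp}$ distinct even ones. Since $\xi_1^3=0$, the only possibilities are $(3,1)$, $(3)$, $(1)$ and $(2)$, and these are regular too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}
First let $P$ be maximal. The fibre $\Gamma_0$ is a closed subscheme of the zero fibre of the moment map, whose underlying set is the union of the conormal bundles. So a boundary divisor is the closure of a conormal bundle. Along its dense orbit the moment map has rank $\dim X_P$, so the zero fibre is smooth there. Hence $\Gamma_0$ is generically reduced. (This is the argument for good Lagrangians in \cite{SKKO}.) By Lemma \ref{lem:levi}, the smoothness assertion follows for all $P$, and Theorem \ref{thm:half} applies.

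It remains to compute $w_E$. Let $H=H_E$. By Lemmas \ref{lem:levi} and \ref{lem:conormal}, a general point $p\in E$ is fixed by a torus $S$ with the following property. Put $M=Z_G(S)$, and let $\xi=\xi_s+\xi_n$ be the Jordan decomposition of the image of $p$ in $\fg$. Then $\xi_s$ is central and $\xi_n$ is regular nilpotent in $\mathrm{Lie}\,M$. To obtain $S$, multiply the torus for the rank one pair by the connected centre of $G_H$ and by maximal tori of its other simple factors. In particular $\mathrm{Lie}\,M$ is a minimal Levi subalgebra containing $\xi$.

Let $X'$ be the component of $X_P^S$ below $p$. It is a product of two flag varieties of $M$. The corresponding parabolic subalgebras contain $\xi_n$ in their nilradicals, so both are Borel subalgebras. Since $\Gamma_P\to\fz$ is smooth at $p$, so is $\Gamma_P^S\to\fz$. Thus there are fixed points near $p$ off the root hyperplanes, and $X'$ meets $U$. Each component of $U^S$ is a single $M$-orbit, so $X'\cap U$ is the open $M$-orbit.

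By Remark \ref{rem:functorial}, $\sF'_*$ and $\sF'_!$ are obtained by a linear base change from the sheaves of Proposition \ref{prop:borel} for $M$, and $p$ maps to a point over the regular nilpotent $\xi_n$. So near $p$ the map $\Gamma'\to\fz$ is smooth and
$$\sF'_*/\sF'_!\cong\O_{\Gamma'}\Big/\Bigl(\prod_{\beta\in\Phi_M^+}\ell_\beta\Bigr),$$
where the $\ell_\beta$ are non-zero linear forms on $\fz$ vanishing at $p$. Near $p$ this sheaf is supported in $E$, so each $\ell_\beta$ is an equation of $H$. Proposition \ref{prop:fixed} now gives $w_E=|\Phi_M^+|$. \qed

\section{The cominuscule conjectures}

We keep the notation of section \ref{sec:jordan}. Let $\fZ_i$ be the closure of the conormal bundle of $Z_i$, so that $\fZ=\bigcup\fZ_i$. Let $\fZ^o\subset\fZ$ consist of the conormal vectors of rank at least $i-1$ at points of $Z_i$, for all $i$. By semicontinuity of rank this subset is open. We denote its inclusion by $\iota$, and put
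$$\fZ_i^o=\fZ_i\cap\fZ^o,\qquad R_i=\fZ_{i-1}^o\cap\fZ_i^o,\qquad b_i=1+\Bigl\lfloor\frac{a(i-1)}2\Bigr\rfloor,\qquad c_i=b_1+\dots+b_i,$$
with $R_0=R_{k+1}=\emptyset$.

\begin{Theorem}\label{thm:comin}
Let $G/P$ be cominuscule.
\begin{enumerate}[(i)]
\item The variety $\Gamma_P$ is smooth along $\fZ^o$, and
$$\gr j_*\O_U\cong R^0\iota_*\sL,\qquad\text{where }\ \sL=\O_{\Gamma_P}\bigl(\textstyle\sum c_i\fZ_i\bigr)\big|_{\fZ^o}.$$
The line bundle $\sL$ restricts to $\O(b_{i+1}R_{i+1}-b_iR_i)$ on $\fZ_i^o$, up to a grading shift.
\item For $m\ge1$ we have $\gr^W_mj_*\O_U\cong\IC_{\overline Z_i}(-c_i)$, where $i=m$ if $a$ is even and $i=2m-1$ if $a$ is odd. This subquotient is zero if $i>k$.
\item If $a$ is even then, up to a grading shift,
$$\gr\IC_{\overline Z_i}\cong R^0\iota_*\O_{\fZ_i^o}\bigl((\tfrac a2-1)R_{i+1}\bigr)\otimes\O(b_iD_P).$$
\item If $G/P$ is not a Grassmannian, then $\gr\IC_{\overline Z_1}$ is not the push-forward of a line bundle on the normalization of $\fZ_1$.
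\end{enumerate}
\end{Theorem}

The directed associated graded of \cite{CDK} differs from $\gr$ by a sign involution, a line bundle and shifts. So (i) proves Conjecture 10.7 of that paper. By (ii), its Conjecture 10.4 on the weight filtration holds exactly in the simply-laced cases. By (iv) and \cite[Proposition 9.1]{CDK}, its Conjecture 10.6 holds exactly for Grassmannians.

\begin{proof}
By Remark \ref{rem:functorial} we may work on the slice $J_i$. Since $d\log\det(x)=x^{-1}$, there $\Gamma$ is the closure of
$$\{(x,y,t)\in J_i\times J_i\times\C^\times:\ x\text{ invertible},\ y=tx^{-1}\}.$$
This variety is symmetric in $x$ and $y$. At points where $x$ has corank at most one, the divisor $\det=0$ is empty or smooth. There $\Gamma$ is smooth, and $\Gamma_0$ is reduced and is either smooth or a transverse union of two smooth components. By symmetry the same holds at the points $(0,y,0)$ with $y$ of corank at most one.

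So $\Gamma_0$ has underlying set $\fZ$, and $\fZ^o$ is a reduced normal crossing divisor in the smooth locus of $\Gamma$, with double loci $R_i$. The elements of corank $m$ have codimension $n_m$ in $J_i$, so $\fZ\setminus\fZ^o$ has codimension at least $n_2\ge3$ in $\fZ$.

Near a point with $y$ invertible, $(y,t)$ are coordinates on $\Gamma$ and $x=ty^{-1}$. So $\fZ_i$ has coefficient $n_i$ in $K$ and coefficient $i$ in the pull-back of $D_P$. By Theorem \ref{thm:div} and \eqref{eq:wi}, its coefficient in $\frac12(K+\Psi)$ is $(n_i+w_i)/2=c_i$. Thus $\gr j_*\O_U$ restricts to $\sL$ on $\fZ^o$. Being Cohen--Macaulay, it is the push-forward of this restriction. The divisor of $t$ is $\sum\fZ_m$, and subtracting $c_i$ times this divisor gives the stated restriction of $\sL$. This proves (i). The same computation gives
\begin{equation}\label{eq:OD}
\O(D_P)|_{\fZ_i^o}\cong\O(R_{i+1}-R_i).
\end{equation}

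By Theorem \ref{thm:half}, the semisimple module $\gr^W_m$ has characteristic cycle $\sum_{w_i=m}\fZ_i$. If this sum has one term, the module is simple. Otherwise it is $\fZ_{2m-1}+\fZ_{2m}$. In that case the associated graded is a line bundle on the connected scheme $\fZ^o_{2m-1}\cup\fZ^o_{2m}$, so the module is indecomposable and again simple. The stabilizers of $G$ on $X_P$ are connected, so a simple equivariant module is the $\IC$ module of a trivial local system. The Tate twist is fixed by the weight, since $2c_i-n_i=w_i$. This proves (ii).

For $a$ even, $\gr W_i$ consists of the sections of $\sL$ which vanish on $\fZ_{i+1}^o\cup\dots\cup\fZ_k^o$. So the $i$-th subquotient restricts to $\sL|_{\fZ_i^o}(-R_{i+1})$. Now (iii) follows from \eqref{eq:OD}, (H1) and $b_{i+1}-b_i=a/2$.

In (iv) we have $k\geq2$ and $a\neq2$. If $a$ is odd, the support of $\gr\IC_{\overline Z_1}$ contains $\fZ_2$. If $a$ is even, work on the slice $J_2$, where $\det$ is a non-degenerate quadratic form in $a+2$ variables. There $\fZ_1$ is the normal affine cone over the Segre embedding of $\P^1\times Q^a$, and $R_2$ is the punctured cone over $\{\mathrm{pt}\}\times Q^a$. Away from the vertex our sheaf is the pull-back of $\O(\frac a2-1,0)$. It extends to a line bundle on the cone only if this class is a multiple of $\O(1,1)$, which forces $a=2$.
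\end{proof}

\begin{Remark}
For a Grassmannian $b_i=i$, and \eqref{eq:OD} gives $\sL|_{\fZ_i^o}\cong\O(R_{i+1})\otimes\O(iD_P)$. As $\O(D_P)=\det(V)^{-1}\otimes\det(\C^N/V')$ in terms of the tautological bundles, we recover the line bundle of \cite[Corollary 9.5]{CDK}.
\end{Remark}

\section{A counterexample in type $E_6$}

Let $G$ be of type $E_6$, let $P$ be the maximal parabolic subgroup of the trivalent node, and let $\tilde\alpha$ be the highest root. Let $\Lambda$ be the closure of the conormal bundle of the orbit of $o=(P,s_{\tilde\alpha}P^-)$.

\begin{Theorem}\label{thm:E6}
At the generic point of $\Lambda$, the sheaf $\gr j_*\O_U$ has length $3$ and is not cyclic, and $\sF_*$ is not a module over the normalization of $\Gamma_P$.
\end{Theorem}

So $\gr j_*\O_U$ is not a line bundle on a dense open subset of its support, for any scheme structure. Nor is $\sF_*$ the sheaf of a Weil divisor on the normalization.

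\subsection{Reduction to type $D_4$}
The derived group of $L$ is $SL_2\times SL(A)\times SL(A')$, with $\dim A=\dim A'=3$. The pieces of $\fu$ of degrees $1,2,3$ are $\C^2\otimes\Hom(A,A')$, $\Hom(A',A)$ and $\C^2$. The conormal space at $o$ is spanned by the roots with $0<\deg\beta<3\langle\beta,\tilde\alpha^\vee\rangle$, so it equals
$$\Hom(A,A')\oplus\Hom(A',A)\oplus\fg_{\tilde\alpha}.$$
Identify $A=A'=\C^3$, and let $S$ be the diagonal torus of the diagonal $SL_3$. A general pair of maps can be diagonalized, so a general point of $\Lambda$ is conjugate to an $S$-fixed conormal vector at $o$.

The group $M=Z_G(S)$ has $1,6,3,2$ positive roots of degrees $0,1,2,3$. It is of type $D_4$, with central simple root $\alpha$ of degree $0$ and outer simple roots $\delta_1,\delta_2,\delta_3$ of degree $1$. The component $X'$ of $X_P^S$ through $o$ is the corresponding product of opposite flag varieties of $M$, and it meets $U$. The equation of $D_P$ restricts to $f_1f_2f_3$, where $f_i$ belongs to the fundamental weight of $\delta_i$.

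Put $\beta_m=\alpha+\delta_m$ and $\beta'_m=\tilde\alpha-\beta_m$. Choose negative root vectors $F_m,F'_m,F$ for $\beta_m,\beta'_m,\tilde\alpha$ with $[F'_m,F_m]=F$. A slice at $o$ in $X'$ is given by $\exp\bigl(xF+\sum(x_mF_m+x'_mF'_m)\bigr)$. The highest weight vector $v_i$ is killed by $F'_i$, and by $F_m$ for $m\ne i$. Taking the coefficient of $Fv_i$ gives
$$f_i=x_0+x_ix'_i,\qquad\text{where }\ x_0=x-\tfrac12\textstyle\sum x_mx'_m .$$
We may normalize the root vectors so that a cyclic permutation matrix in $SL_3$ permutes the indices $1,2,3$.

\subsection{The cubic scroll}
Let $\Gamma''$ be the graph closure of the three divisors $f_i=0$ on this slice, and let $\Gamma'$ be that of their sum. Write $\eta=(\eta_0,\eta_i,\eta'_i)$ for the dual coordinates, and $\Lambda'$ for the cotangent fibre at the origin.

\begin{Lemma}\label{lem:scroll}
The fibre $\Lambda'$ is a boundary divisor of $\Gamma'$, with $w_{\Lambda'}=13$. Near $\eta=(1,\dots,1)$, the variety $\Gamma'$ is a union of three smooth analytic sheets containing $\Lambda'$, which are permuted cyclically. On each of them $t$ is an equation of $\Lambda'$. The values of $(x_1/t,x_2/t,x_3/t)$ on the three sheets are linearly independent.
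\end{Lemma}

\begin{proof}
Work near a point of $\Lambda'$ where all $\lambda_i=\eta_i\eta_i'$ are non-zero. On $\Gamma''$ the function $u_i=f_i/s_i=x_i/\eta'_i=x'_i/\eta_i$ is regular, and the graph is given by
$$s_i=x_0/u_i+\lambda_iu_i,\qquad \textstyle\sum 1/u_i=\eta_0.$$
Put $y_i=u_i/(1-\eta_0u_i/3)$ and $z_i=x_0/y_i=s_i-\lambda_iu_i-\eta_0x_0/3$. These functions are regular, and together with $\eta$ they determine all the coordinates. They satisfy $\sum1/y_i=0$ and $y_iz_i=x_0$. Hence $\Gamma''$ is locally the product of the $\eta$-space with the cone
$$\mathcal C=\bigl\{z=c\,(p_1,p_2,p_3),\ \ y=c'\,(p_2p_3,p_1p_3,p_1p_2)\ :\ p_1+p_2+p_3=0\bigr\}$$
over a cubic surface scroll. On $\mathcal C$, the linear part of $s_i$ is $z_i+\lambda_iy_i$.

At $\eta=(1,\dots,1)$, the linear equations $z_i+y_i=t$ make each $y_i$ a root of $y^2-ty+x_0$, with $\sum y_i=3t$. Their solutions on $\mathcal C$ are $y=t(2,2,-1)$ and its permutations. These are three distinct lines on a cone of degree three, so the intersection is transverse away from the vertex. After blowing up the vertex, the implicit function theorem shows that $s_1=s_2=s_3$ cuts out three smooth sheets with these tangent directions. They are not contained in the boundary, so they form $\Gamma'$. The three vectors are linearly independent. This proves everything except the value of $w_{\Lambda'}$.

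Since $f_i=s_iu_i$, the boundary of $\Gamma''$ consists of seven divisors. Three are the sections $s_i=0$, of multiplicity $3$ at the vertex. The others are the three planes $p_i=0$ and the plane $y=0$. The rank one pairs of this flag variety of $D_4$ all give $\P^1$ or $\P^2$, so each of the seven divisors has $w_E=1$ by Theorem \ref{thm:div}.

The quotient $\sF''_*/\sF''_!$ is Cohen--Macaulay, and it restricts to $\sF'_*/\sF'_!$ on the diagonal line. So $w_{\Lambda'}$ is its multiplicity with respect to the parameters $s_1-s_2$, $s_2-s_3$. None of the three lines above lies in the tangent cone of a boundary divisor. This multiplicity is therefore $3\cdot3+3+1=13$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E6}}
From now on $\Gamma'$ and $\Lambda'$ denote the corresponding varieties over $X'$. Since $G\Lambda'$ is dense in $\Lambda$, the latter is a boundary divisor of $\Gamma=\Gamma_P$. Proposition \ref{prop:fixed} and Lemma \ref{lem:scroll} give $w_\Lambda=13$.

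Let $\widetilde\Gamma$ be the normalization. Over a dense $G$-stable open subset of $\Lambda$, it is smooth, and the reduced preimage of $\Lambda$ is finite \'etale over $\Lambda$. Take a general point $p\in\Lambda'$ near $\eta=(1,\dots,1)$; it lies in this open subset. Each point of $\widetilde\Gamma$ above $p$ is fixed by $S$. As $t$ is invariant, $S$ acts trivially on the normal line to the boundary there. So the component of $\widetilde\Gamma^S$ through this point meets the preimage of $U$, and is locally the normalization of $\Gamma'$.

Thus the points above $p$ correspond to the three sheets. The sheets are permuted transitively by an element of the connected group $G$, which preserves every prime divisor of $\widetilde\Gamma$ over $\Lambda$. So there is just one such divisor, and it has degree $3$ over $\Lambda$.

Let $(R,\mathfrak m)$ be the local ring of $\Gamma$ at the generic point of $\Lambda$. We have shown that its normalization $\widetilde R$ is a discrete valuation ring with uniformizer $t$, whose residue field has degree $3$ over $R/\mathfrak m$. So the $R$-length of any $\widetilde R$-module of finite length is divisible by $3$. Also, $\sF_*/t\sF_*$ has length $3$, since $\sF_*$ is torsion-free of rank one.

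If $\sF_*$ were an $\widetilde R$-module, then so would be $\sF_!=\Hom(\sF_*,\omega)$. This is impossible, because $\sF_*/\sF_!$ has length $13$.

Extend $x_1,x_2,x_3$ to functions near $o$ vanishing on its orbit. By the last statement of Lemma \ref{lem:scroll}, they span $t\widetilde R/t^2\widetilde R$ over $R/\mathfrak m$. Multiplying by powers of $t$ gives $\mathfrak m=t\widetilde R$, so $\widetilde R/R$ has length $2$. By duality, $\widetilde\omega=\Hom(\widetilde R,\omega)$ has colength $2$ in $\omega$.

Suppose that $\gr j_*\O_U$ were cyclic at this point. By Nakayama's lemma we would have $\sF_*=gR$ for a rational function $g$, and hence a chain
$$g\widetilde R\ \supset\ \sF_*\ \supset\ \sF_!=g^{-1}\omega\ \supset\ g^{-1}\widetilde\omega .$$
Its two ends are $\widetilde R$-modules, but the total colength is $2+13+2=17$, which is not divisible by $3$. This contradiction completes the proof. \qed

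\end{document}
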